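# A short proof of the monotonicity principle for nonlinear conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corbo Esposito, Faella, Piscitelli, Prakash and Tamburrino proved that the averaged Dirichlet-to-Neumann operator of the equation $\operatorname{div}(\sigma(x,|\nabla u|)\nabla u)=0$ recovers the Dirichlet energy, and is therefore monotone in $\sigma$. We prove this with one pointwise inequality and a telescoping sum. The proof needs neither continuous dependence of the solution on the boundary data nor differentiability of the minimal energy. It also removes the strong monotonicity hypothesis of the earlier proofs.

## 1. The theorem and its earlier proofs

### Setting

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain and let $1<p<\infty$. Let $X=W^{1,p}(\Omega)/W^{1,p}_0(\Omega)$. The *boundary value* of a function in $W^{1,p}(\Omega)$ is its class in $X$.

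Given a conductivity $\sigma(x,r)$, put
$$
j(x,r)=\sigma(x,r)\,r\quad(r>0),\qquad J(x,a)=\sigma(x,|a|)\,a\quad(a\in\mathbb R^n\setminus\{0\}),
$$
with $j(x,0)=0$ and $J(x,0)=0$. The energy density and the Dirichlet energy are
$$
Q(x,r)=\int_0^r j(x,\rho)\,d\rho,\qquad F_\sigma(v)=\int_\Omega Q(x,|\nabla v|)\,dx .
$$

A *solution* with boundary value $f\in X$ is a function $u^f\in W^{1,p}(\Omega)$ with that boundary value such that
$$
\int_\Omega J(x,\nabla u^f)\cdot\nabla w\,dx=0\qquad\text{for all } w\in W^{1,p}_0(\Omega). \tag{1}
$$
The Dirichlet-to-Neumann operator $\Lambda_\sigma(f)=\sigma\,\partial_n u^f|_{\partial\Omega}$ has its usual weak meaning:
$$
\langle\Lambda_\sigma(f),\varphi\rangle=\int_\Omega J(x,\nabla u^f)\cdot\nabla w\,dx , \tag{2}
$$
where $w$ is any function with boundary value $\varphi$. By (1), the choice of $w$ does not matter. The *averaged* operator is defined by
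$$
\langle\overline\Lambda_\sigma(f),\varphi\rangle=\int_0^1\langle\Lambda_\sigma(tf),\varphi\rangle\,dt . \tag{3}
$$
We write $\sigma_1\le\sigma_2$ if $\sigma_1(x,r)\le\sigma_2(x,r)$ for a.e. $x$ and all $r>0$.

The paper [1] fixes $p\ge2$ and assumes the following, where (H2)–(H5) hold for a.e. $x$ and all constants are positive.

- **(H1)** $\sigma(\cdot,r)$ is measurable for each $r\ge0$.
- **(H2)** $j(x,\cdot)$ is strictly increasing.
- **(H3)** $\sigma(x,\cdot)$ is continuous on $[0,\infty)$.
- **(H4)** $\underline\sigma\,(r/E_0)^{p-2}\le\sigma(x,r)\le\overline\sigma\max\{1,(r/E_0)^{p-2}\}$ for all $r>0$.
- **(H5)** $(J(x,b)-J(x,a))\cdot(b-a)\ge c\,|b-a|^p$ for all $a,b\in\mathbb R^n$.

Its main results [1, Theorems 4.2 and 4.3] state that, for every $f\in X$ with mean zero on $\partial\Omega$,
$$
\langle\overline\Lambda_\sigma(f),f\rangle=F_\sigma(u^f), \tag{I}
$$
and
$$
\sigma_1\le\sigma_2\quad\Longrightarrow\quad
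\langle\overline\Lambda_{\sigma_1}(f),f\rangle\le\langle\overline\Lambda_{\sigma_2}(f),f\rangle . \tag{II}
$$
Statement (II) is the *monotonicity principle*.

### Earlier proofs

For linear conductors the principle goes back to Gisser, Isaacson and Newell [5], and Tamburrino and Rubinacci [6] turned it into an imaging method. For the weighted $p$-Laplacian see Brander, Kar and Salo [7]. In these cases (I) follows from homogeneity.

In the general case the work lies in proving (I). The proof in [1] has four stages.

1. It uses (H5) and a priori bounds to show that $\nabla u^{f+\varepsilon\varphi}\to\nabla u^f$ strongly in $L^p$ (Lemma 3.1).
2. It differentiates $F_\sigma$ (Proposition 3.2).
3. It differentiates $f\mapsto F_\sigma(u^f)$ (Proposition 3.4). This uses stage 1 to extract an a.e. convergent subsequence with an $L^p$ majorant, followed by the mean value theorem and dominated convergence.
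4. It integrates this derivative along the segment from $0$ to $f$ (Theorem 4.2).

The sequel [2] covers $1<p<2$, two-phase materials, and perfectly conducting or insulating inclusions. It too assumes strong monotonicity, in the form (H5) or its analogue for $p<2$, and passes through a convergence theorem for the gradients. The later papers [3, 4] take the principle from [1, 2]. I know of no simpler earlier proof.

## 2. What is new

We replace all four stages by a direct argument. It uses only the following assumption.

> **(M)** The function $j(x,r)$ is measurable in $x$. For a.e. $x$ it is continuous and nondecreasing in $r\ge0$, and $0\le j(x,r)\le C(1+r^{p-1})$.

Hypotheses (H1)–(H4) imply (M). Under (M), for every $v\in W^{1,p}(\Omega)$ the energy $F_\sigma(v)$ is finite and $J(x,\nabla v)\in L^{p/(p-1)}$. So the integrals in (1) and (2) converge.

**Theorem.** *Let $1<p<\infty$. Suppose that each conductivity considered satisfies (M) and has a solution $u^f$ for every $f\in X$. If solutions are not unique, fix any choice with $u^0=0$. Then (I) and (II) hold for every $f\in X$.*

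Under (H1)–(H4), solutions exist, are unique, and are the minimizers of the energy. This standard fact is part of the setting of [1], and we reprove it in the Appendix. The theorem therefore contains the main theorem of [1] in full, without (H5).

**Credit.** The ingredients are classical convex analysis, and the contribution is the resulting proof of (I) and (II) under weaker hypotheses.

- Step 1 below says that $\Lambda_\sigma$ is a subgradient of the minimal energy. For the $p$-Laplacian this viewpoint appears in [8, 9].
- Step 2 is the elementary argument that recovers a convex function of one variable from its supporting lines. See [10, §24], and [11] for the same device in auction theory.
- Step 3 is the energy comparison of [1, Theorem 4.1].

No result from these sources is used in the proof.

## 3. Proof of the theorem

**Step 1: one inequality.** For a.e. $x$ and all $a,b\in\mathbb R^n$,
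$$
Q(x,|b|)-Q(x,|a|)=\int_{|a|}^{|b|}j(x,r)\,dr\ \ge\ j(x,|a|)\,(|b|-|a|)\ \ge\ J(x,a)\cdot(b-a). \tag{4}
$$
The first inequality holds for either order of $|a|$ and $|b|$, because $j(x,\cdot)$ is nondecreasing. The second is the Cauchy–Schwarz inequality.

Let $f,g\in X$, and let $v$ be any function with boundary value $f$. Take $a=\nabla u^g$ and $b=\nabla v$ in (4), and integrate over $\Omega$. Since $v-u^g$ has boundary value $f-g$, definition (2) gives
$$
F_\sigma(v)-F_\sigma(u^g)\ \ge\ \langle\Lambda_\sigma(g),f-g\rangle . \tag{5}
$$

**Step 2: proof of (I).** Fix $f$, and set
$$
e(t)=F_\sigma(u^{tf}),\qquad h(t)=\langle\Lambda_\sigma(tf),f\rangle .
$$
Applying (5) to the pair $u^{sf},u^{tf}$ in both orders gives
$$
(t-s)\,h(s)\ \le\ e(t)-e(s)\ \le\ (t-s)\,h(t)\qquad(0\le s<t\le1). \tag{6}
$$
In particular, $h$ is nondecreasing on $[0,1]$, hence Riemann integrable. Sum (6) over the intervals $[\frac{k-1}N,\frac kN]$, $k=1,\dots,N$. Since $e(0)=0$,
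$$
\frac1N\sum_{k=0}^{N-1}h\Big(\frac kN\Big)\ \le\ F_\sigma(u^f)\ \le\ \frac1N\sum_{k=1}^{N}h\Big(\frac kN\Big). \tag{7}
$$
As $N\to\infty$, both bounds tend to $\int_0^1h(t)\,dt=\langle\overline\Lambda_\sigma(f),f\rangle$. This proves (I).

**Step 3: proof of (II).** Let $u_i$ be the solution for $\sigma_i$ with boundary value $f$. Then
$$
\langle\overline\Lambda_{\sigma_1}(f),f\rangle=F_{\sigma_1}(u_1)\le F_{\sigma_1}(u_2)\le F_{\sigma_2}(u_2)=\langle\overline\Lambda_{\sigma_2}(f),f\rangle .
$$
The equalities are (I). The first inequality is (5) with $g=f$, and the second follows from $\sigma_1\le\sigma_2$. ∎

## 4. Remarks

**Dropping (H5) enlarges the class.** Let $\sigma(r)=1+(\sin r)/r$, with $\sigma(0)=2$. Then $1-1/\pi\le\sigma\le2$, and $j(r)=r+\sin r$ is strictly increasing. So (H1)–(H4) hold, necessarily with $p=2$. But (H5) fails, because $j'(\pi)=0$.

**A test with finitely many measurements.** Let $\sigma_1\le\sigma_2$. Combining (7) with Step 3 gives, for every $N\ge1$,
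$$
\sum_{k=0}^{N-1}\big\langle\Lambda_{\sigma_1}(\tfrac kNf),f\big\rangle\ \le\ \sum_{k=1}^{N}\big\langle\Lambda_{\sigma_2}(\tfrac kNf),f\big\rangle .
$$
This necessary condition uses finitely many amplitudes of $f$ and has no quadrature error term. Moreover, since $h(0)=0$, the two bounds for the energy in (7) differ by exactly $\langle\Lambda_\sigma(f),f\rangle/N$.

## Appendix. The objects in the statement are well defined

For completeness we prove the standard facts about the forward problem. We also check that (3) defines an element of $X'$, although (I) and (II) involve only the case $\varphi=f$ treated in Step 2. Along the way we recover the derivative formula of [1, Proposition 3.4] without (H5). That formula was not needed in Section 3.

Assume (M), and drop the subscript $\sigma$.

**A. Solutions are exactly the minimizers.** By (5) with $g=f$, every solution minimizes $F$ among functions with the same boundary value.

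Conversely, let $u,w\in W^{1,p}(\Omega)$ and $0<\varepsilon\le1$. Two applications of (4) give
$$
\int_\Omega J(x,\nabla u)\cdot\nabla w\,dx\ \le\ \frac{F(u+\varepsilon w)-F(u)}{\varepsilon}\ \le\ \int_\Omega J(x,\nabla u+\varepsilon\nabla w)\cdot\nabla w\,dx .
$$
The map $J(x,\cdot)$ is continuous, and the last integrand is dominated by $C\big(1+(|\nabla u|+|\nabla w|)^{p-1}\big)|\nabla w|\in L^1(\Omega)$. Hence
$$
\lim_{\varepsilon\downarrow0}\frac{F(u+\varepsilon w)-F(u)}{\varepsilon}=\int_\Omega J(x,\nabla u)\cdot\nabla w\,dx . \tag{8}
$$
If $u$ is a minimizer and $w\in W^{1,p}_0(\Omega)$, this limit is nonnegative for both $w$ and $-w$. This gives (1).

**B. Existence.** Suppose also that $j(x,r)\ge c\,r^{p-1}$ for some $c>0$, as in (H4). Then $F(v)\ge\frac cp\|\nabla v\|_p^p$. By Poincaré's inequality, a minimizing sequence with boundary value $f$ is bounded in $W^{1,p}(\Omega)$. A subsequence $v_k$ converges weakly to some $u$. This limit has boundary value $f$, because $W^{1,p}_0(\Omega)$ is weakly closed. By (4),
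$$
F(v_k)\ \ge\ F(u)+\int_\Omega J(x,\nabla u)\cdot\nabla(v_k-u)\,dx ,
$$
and the last integral tends to $0$. So $u$ is a minimizer, and by A it is a solution.

**C. Uniqueness.** Under (H2), equality throughout (4) forces first $|a|=|b|$ and then $a=b$. Two solutions with the same boundary value have equal energy by A, so they give equality in (5) with $g=f$. Their gradients therefore agree a.e., and the solutions coincide by Poincaré's inequality.

**D. The derivative of the minimal energy.** Under the hypotheses of the theorem, put $G(f)=F(u^f)$. Let $w$ have boundary value $\varphi$, and let $\varepsilon>0$. By (5) and the minimality of $u^{f+\varepsilon\varphi}$,
$$
\langle\Lambda(f),\varphi\rangle\ \le\ \frac{G(f+\varepsilon\varphi)-G(f)}{\varepsilon}\ \le\ \frac{F(u^f+\varepsilon w)-F(u^f)}{\varepsilon}.
$$
By (8), the right side tends to the left side as $\varepsilon\downarrow0$. Replacing $\varphi$ by $-\varphi$ gives the limit as $\varepsilon\uparrow0$. Thus $\Lambda$ is the Gâteaux derivative of $G$. In particular, $\Lambda$ does not depend on the choice of solutions.

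**E. The average (3) belongs to $X'$.** By (5),
$$
G(f)=\max_{g\in X}\big[G(g)+\langle\Lambda(g),f-g\rangle\big].
$$
So $G$ is convex and finite, hence continuous along every line. By D, the function $t\mapsto\langle\Lambda(tf),\varphi\rangle$ is the pointwise limit, as $k\to\infty$, of the continuous functions $k\,[G(tf+\varphi/k)-G(tf)]$. It is therefore measurable.

If $w$ has boundary value $\varphi$, then (5) and $F\ge0$ give
$$
\pm\langle\Lambda(tf),\varphi\rangle\le F(t\,u^f\pm w).
$$
By (M), the right side is bounded uniformly for $t\in[0,1]$ and $\|w\|_{W^{1,p}}\le1$. Hence (3) defines a bounded linear functional of $\varphi$.
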